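\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{algorithm,algorithmic}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{repmain}{Theorem \ref{thm:main}}
\newtheorem*{repround}{Theorem \ref{thm:round}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\SA}{\mathsf{SA}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\corr}{corr}
\newcommand{\fast}{\textsc{FAST}}

\begin{document}

\title[A Sherali-Adams approximation scheme for FAST]{A Sherali-Adams approximation scheme\\ for feedback arc set in tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
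We prove that the integrality gap of $r$ rounds of the Sherali-Adams hierarchy for Feedback Arc Set in weighted tournaments (\fast) is $1+\widetilde\Theta(1/\sqrt r)$. Hence, for every $\epsilon>0$, both \fast{} and Kemeny rank aggregation have polynomial-size linear programming relaxations with gap at most $1+\epsilon$. The upper bound comes from a rounding theorem for the linear ordering polytope that does not depend on the objective function.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{weighted tournament} $(V,w)$ consists of a set $V$ of $n$ vertices and weights $w_{uv}\geq 0$ with $w_{uv}+w_{vu}=1$ for all distinct $u,v\in V$. The \emph{Feedback Arc Set} problem (\fast) is to find a linear order of $V$ minimizing the total weight of the backward arcs. We denote this minimum by $\OPT(w)$. Ordinary tournaments correspond to $0/1$ weights. If $w_{uv}$ is the fraction of voters who prefer $u$ to $v$, then \fast{} is Kemeny's rank aggregation problem.

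For an order $\pi$, let $\chi^\pi_{uv}:=1$ if $u$ precedes $v$ and $\chi^\pi_{uv}:=0$ otherwise. The convex hull of the vectors $\chi^\pi$ is the \emph{linear ordering polytope}, and \fast{} amounts to minimizing $\cost(x):=\sum_{u\neq v}w_{vu}x_{uv}$ over it. The \emph{basic relaxation} $P(V)$ is given by
\[
x_{uv}\geq 0,\qquad x_{uv}+x_{vu}=1,\qquad x_{uv}+x_{vz}+x_{zu}\leq 2
\]
for all distinct $u,v,z\in V$. Its integrality gap is at least $3/2$. Indeed, giving the value $2/3$ to every arc of a tournament is feasible and pays for a third of the arcs, whereas every order of a random tournament pays for almost half of them.

\subsection*{State of the Art}

\fast{} is NP-hard~\cite{Alon06,CTY07}. Ailon, Charikar, and Newman~\cite{ACN08} round the basic relaxation within a factor $5/2$. Coppersmith, Fleischer, and Rudra~\cite{CFR10} prove that sorting the vertices by weighted in-degree gives an order of cost at most $5\OPT(w)$. Kenyon-Mathieu and Schudy~\cite{KS07} found a polynomial-time approximation scheme. Their scheme combines local search with divide and conquer, and does not bound the gap of any relaxation.

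It is natural to ask whether linear programming can reach the same accuracy, and the standard candidate is the \emph{Sherali-Adams hierarchy}~\cite{SA90}. Our starting point is the work of Aprile, Drescher, Fiorini, and Huynh~\cite{ADFH20} on feedback \emph{vertex} sets in tournaments. They show that one round has gap exactly $7/3$, and ask whether constantly many rounds reach the best possible factor, which for that problem is $2$. (A deterministic combinatorial $2$-approximation algorithm has since been given by Modak and Saurabh~\cite{MS26}.) Here we answer the corresponding question for feedback \emph{arc} sets, where the target is $1+\epsilon$.

The existence of an approximation scheme says little about this question. For example, knapsack retains a gap of $2-\epsilon$ after linearly many rounds~\cite{KMN11}. The hierarchy is also weak on ordering problems in general: for maximum acyclic subgraph the gap is $2-\epsilon$ after polynomially many rounds~\cite{CMM09}. On the positive side, Fernandez de la Vega and Kenyon-Mathieu~\cite{VK07} and Yoshida and Zhou~\cite{YZ14} obtain approximation schemes for dense maximization problems from the hierarchy. For pairwise objectives such methods lose an additive term $\epsilon n^2$, which can be far larger than $\OPT(w)$. For minimization on complete instances, the hierarchy has given a constant factor for correlation clustering~\cite{CLN22} and a polylogarithmic factor for not-all-equal 3-SAT~\cite{ALMS25}. As far as we know, no polynomial-size relaxations of \fast{} with gap tending to $1$ were previously known.

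\subsection*{Our Contribution}

Let $\SA_r(V)$ be the polytope obtained from $P(V)$ after $r$ rounds, and let $\SA_r(w)$ be the minimum of $\cost(x)$ over it. All implicit constants in this paper are absolute. In particular, they do not depend on $n$.

\begin{theorem}\label{thm:main}
For every sufficiently large fixed $r$, Algorithm~\ref{alg:main} runs in polynomial time and outputs a random order $\pi$ such that
\[
\E\cost(\chi^\pi)\leq\Big(1+O\Big(\frac{\log^4 r}{\sqrt r}\Big)\Big)\SA_r(w).
\]
\end{theorem}

\begin{algorithm}\caption{\fast}\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE A weighted tournament $(V,w)$ and an integer $r\geq 20$
\ENSURE A linear order of $V$
\STATE $x\gets$ a point of $\SA_r(V)$ of minimum cost
\STATE $\mu\gets$ the local distributions of $x$, see Lemma~\ref{lem:local}
\STATE $\sigma\gets$ the order of $V$ by increasing weighted in-degree
\STATE return \textsc{Sort}$(\mu,\sigma)$
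\end{algorithmic}
\end{algorithm}

The rate is optimal up to the logarithmic factor, since the gap is at least $1+\Omega(1/\sqrt r)$ even for unweighted tournaments, see Corollary~\ref{cor:gap}. Thus $\widetilde\Theta(1/\epsilon^2)$ rounds are necessary and sufficient for a gap of $1+\epsilon$.

The procedure \textsc{Sort} never looks at the weights, and its guarantee is purely polyhedral. Let $\dist(x,y):=\sum_{\{u,v\}}|x_{uv}-y_{uv}|$, where the sum is over unordered pairs.

\begin{theorem}\label{thm:round}
Let $r\geq 20$, let $x\in\SA_r(V)$, and let $\sigma$ be any order of $V$. Then the output $\pi$ of Algorithm~\ref{alg:sort} satisfies
\[
\dist(x,\E\chi^\pi)\leq O\Big(\frac{\log^4 r}{\sqrt r}\Big)\dist(x,\chi^\sigma).
\]
\end{theorem}

In words, a point of $\SA_r(V)$ is much closer to the linear ordering polytope than to the nearest vertex of that polytope. One consequence is that \emph{every} linear objective is, coefficient by coefficient, close to an objective that the hierarchy optimizes exactly, see Corollary~\ref{cor:exact}.

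\subsection*{Comparison to Previous Work}

We do not improve on the running time of~\cite{KS07}. What is new is that the output is compared with a linear program whose feasible region depends only on $n$ and $r$.

Our procedure is a form of sample sort~\cite{FM70}. It recursively halves the order $\sigma$. In each piece it picks $m\approx\sqrt r$ pivots and draws their order from the relaxation. Every other vertex then draws its place among the pivots. The rounding of~\cite{ACN08} also uses random pivots, but only one at a time. To make the choices of different vertices nearly independent, we condition on further random vertices. This is the correlation rounding of~\cite{BRS11,RT12}.

Two obstacles remain. First, the recursion has depth $\log n$, and we cannot condition at all levels simultaneously. We therefore discard the conditioning every $m$ levels, starting from a random offset. Shifting arguments of this kind go back to~\cite{Baker94,Arora98}, and Levey and Rothvoss~\cite{LR16} also condition along a binary decomposition. Second, correlation rounding needs about $m^2$ vertices per level, which is too many for $m$ levels. We show that it is unnecessary until the first piece that is noticeably disordered, and that only $O(\log m)$ further levels matter after that. This is similar in spirit to the treatment of dense pieces in~\cite{KS07}. However, our test is applied to the conditioned fractional solution instead of the instance, and the analysis must also account for rare events in which many vertices move together.

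\subsection*{Paper Outline}

Section~\ref{sec:SA} derives local distributions over orders from the hierarchy. Section~\ref{sec:pivots} sets up the decomposition and introduces \emph{active} vertices, to which most errors are charged. The procedure \textsc{Sort} is analyzed in Section~\ref{sec:sort}. Section~\ref{sec:algorithm} contains the proofs of both theorems and of the lower bound, and Section~\ref{sec:conclusion} lists some open problems.

\section{The Sherali-Adams Hierarchy}\label{sec:SA}

We work with polynomials in the variables $X_{uv}$, modulo the relations $X_{uv}^2=X_{uv}$ and $X_{uv}+X_{vu}=1$. A point $x$ belongs to $\SA_r(V)$ if there is a linear functional $L$ on the polynomials of degree at most $r+1$ such that $L(1)=1$, $L(X_{uv})=x_{uv}$, and
\begin{equation}\label{eq:SA}
L(MX_{uv})\geq 0,\qquad L\big(M(2-X_{uv}-X_{vz}-X_{zu})\big)\geq 0
\end{equation}
for all distinct $u,v,z$ and all products $M$ of at most $r$ variables. This is a linear program of size $n^{O(r)}$.

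Suppose that $\mu_S$ is a probability distribution on the orders of $S$, for each $S\subseteq V$ with $|S|\leq k$. We call $\mu$ a \emph{$k$-local family} for $x$ if $\mu_S$ restricts to $\mu_{S'}$ whenever $S'\subseteq S$, and $u$ precedes $v$ with probability $x_{uv}$.

\begin{lemma}\label{lem:local}
Let $r\geq 2$. Every $x\in\SA_r(V)$ has an $r$-local family, which can be read off from $L$. Conversely, every point with a $(2r+3)$-local family belongs to $\SA_r(V)$.
\end{lemma}

\begin{proof}
Give the order $(v_1,\dots,v_k)$ the mass $L(M)\geq 0$, where $M:=\prod_{j<k}X_{v_jv_{j+1}}$. A single vertex has mass $1$. Hence it suffices to show, for $k<r$, that the masses of the $k+1$ ways to insert a new vertex $u$ add up to $L(M)$.

By~\eqref{eq:SA}, $L$ vanishes on every product of at most $r$ variables that contains a directed triangle. Let $a:=v_j$ and $b:=v_{j+1}$, and write $M=M'X_{ab}$. Using $X_{ab}+X_{ba}=1$ and then $X_{au}X_{ub}=X_{au}-X_{bu}+X_{bu}X_{ua}$, we see that inserting $u$ between $a$ and $b$ has mass
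\[
L(M'X_{au}X_{ub})=L(MX_{au}X_{ub})=L(MX_{au})-L(MX_{bu}).
\]
Inserting $u$ first or last has mass $L(MX_{uv_1})$ or $L(MX_{v_ku})$, respectively. The sum telescopes to $L(M)$.

For the converse, let $L$ map each monomial to its expectation. This satisfies~\eqref{eq:SA} because each of these inequalities involves at most $2r+3$ vertices.
\end{proof}

Let $\mu$ be an $r$-local family. If an event $A$ and a random variable $N$ depend on the order of at most $r$ vertices, then the probability $\mu(A)$ and the expectation $\mu[N]$ are well defined. The symbols $\Pr$ and $\E$ are reserved for actual random choices. Given an order $\rho$ of a set $S$, to \emph{insert} a vertex $z$ means to draw an order from $\mu_{S\cup\{z\}}$ conditioned on extending $\rho$. This does nothing if $z\in S$.

\begin{lemma}\label{lem:tower}
Let $A$ be an event that depends on the order of a set $R$. Starting from $\rho$, insert a bounded number of vertices, each chosen on the basis of the past and of fresh random bits. Let $\rho'$ be the resulting order, on a set $S'$. If $|S'\cup R|\leq r$ always holds, then $\E\,\mu(A\mid\rho')=\mu(A\mid\rho)$.
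\end{lemma}

\begin{proof}
For a single insertion of $z$, this is the law of total probability in $\mu_{S\cup R\cup\{z\}}$. The general case follows by induction.
\end{proof}

\section{Pivots and Active Vertices}\label{sec:pivots}

Fix $r\geq 20$, a point $x\in\SA_r(V)$ with $r$-local family $\mu$, and an order $\sigma$. We may assume that $V=\{1,\dots,n\}$ and that $\sigma$ is the natural order $<$. We write $\prec$ for an order drawn from $\mu$. It is convenient to regard all integers as vertices. Those outside $V$ always keep their natural positions, before or after $V$.

Two vertices are \emph{inverted} if $\prec$ and $<$ disagree on them. Let $q_{uv}=q_{vu}$ be the probability of this event, so that
\[
Q:=\sum_{u<v}q_{uv}=\dist(x,\chi^\sigma).
\]
We use $\log$ for the binary logarithm and $A\lesssim B$ for $A=O(B)$. Let $m\geq2$ be the largest power of two with $5m^2\log m\leq r$, and let $H:=\lceil\log n\rceil$. We make three independent random choices.

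\begin{enumerate}[(1)]
\item Pick $s\in\{0,\dots,m2^H-1\}$ uniformly. For $0\leq i\leq H$, the \emph{cells} of level $i$ are the maximal intervals on which $\lfloor (z+s)/2^i\rfloor$ is constant. The \emph{blocks} of level $i$ are the maximal intervals on which $\lfloor (z+s)/(m2^i)\rfloor$ is constant. Thus a block consists of $m$ cells of its own level. If $i\geq 1$, then its two halves are blocks of level $i-1$, called its \emph{children}. We keep only the one or two blocks of level $H$ that meet $V$, and their descendants.
\item Pick $a\in\{0,\dots,m-1\}$ uniformly. Going down from level $H$, start a new \emph{band} of levels at $H$ and at each $i\equiv a\pmod m$. Each band has at most $m$ levels. The blocks of its highest level are \emph{top} blocks, and those of its lowest level are \emph{bottom} blocks.
\item Give each cell $C$ a \emph{pivot} $p_C\in C$. At level $0$ there is no choice, and every larger cell inherits the pivot of one of its two halves, according to a fair coin. Disjoint cells then have independent, uniformly distributed pivots.
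\end{enumerate}

For a top block $I$, let $\mathcal C(I)$ be the set of its $m$ cells. For any other block $I$, with parent $J$, obtain $\mathcal C(I)$ from $\mathcal C(J)$ by halving the cells that lie in $I$. So $\mathcal C(I)$ is a partition of a top block, and it contains the $m$ cells of $I$. Let $\Pi(I):=\{p_C: C\in\mathcal C(I)\}$. Note that $\Pi(J)\subseteq \Pi(I)$ and $|\Pi(I)|\leq m^2$.

The following notation refers to a block $I$ of level $i$, whose cells have size $c:=2^i$. Let $z\in I$, and consider an order of $\Pi(I)\cup\{z\}$.
\begin{itemize}
\item $\iota(z)$ is the index of the cell of $z$, when $\mathcal C(I)$ is numbered $1,2,\dots$ from left to right.
\item $\tau(z)\in\{1,\dots,m/2\}$ is the index of the same cell, counted outwards from the middle of $I$.
\item $g(z)=g_I(z):=|\{p\in \Pi(I):p\preceq z\}|$ is the \emph{rank} of $z$, and $Y_z:=g(z)-\iota(z)$.
\item $N_z$ is the number of pivots in $\Pi(I)$ that lie outside the cell of $z$ and are inverted with $z$.
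\end{itemize}
If $N_z=0$, then $g(z)\in\{\iota(z)-1,\iota(z)\}$. In general,
\begin{equation}\label{eq:YN}
-N_z-1\leq Y_z\leq N_z.
\end{equation}
We say that $z$ is \emph{active} if $N_z\geq\tau(z)/4$. Roughly, such a vertex moves far enough to reach the other half of $I$. We say that $z$ is \emph{active without} a cell $C$ if the inequality still holds when $p_C$ is not counted. Define
\[
\alpha(I):=c\sum_{z\in I}\E\,\mu(z\text{ is active}),\qquad
\beta(I):=c\sum_{z\in I}\E\,\mu[N_z].
\]
Here and below, $s$ and $a$ are fixed unless we write $\E_{s}$ or $\E_{s,a}$.

The first lemma shows that each inversion is only felt on about $\log m$ levels. This is why our bounds do not depend on $n$. Let
\[
Q_i:=\sum_{u<v}q_{uv}\min\Big\{\frac{v-u}{2^i},\,1,\,\frac{m2^i}{v-u}\Big\}.
\]

\begin{lemma}\label{lem:budget}
We have $\sum_iQ_i\lesssim Q\log m$. Moreover, for every $a$ and every level $i$, summing over the blocks $I$ of level $i$ gives
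\[
\E_s\sum_I\beta(I)\leq 2Q_i\qquad\text{and}\qquad \E_s\sum_I\alpha(I)\lesssim\frac{\log m}{m}\,Q_i.
\]
\end{lemma}

\begin{proof}
The coefficient of $q_{uv}$ in $Q_i$ equals $1$ for at most $1+\log m$ values of $i$, and decays geometrically on either side. This proves the first claim.

Let $z\in I$, and let $p$ be a vertex in another cell $C\in\mathcal C(I)$. The block of $z$ at the level of $C$ contains $C$, so $|C|\geq\max\{c,|z-p|/m\}$. Since $p=p_C$ with probability $1/|C|$,
\[
c\,\E\,\mu[N_z]\leq\nu(z):=\sum_{p}q_{zp}\min\Big\{1,\frac{mc}{|z-p|}\Big\},
\]
where $p$ ranges over the vertices outside the cell of $z$. Two vertices at distance $d$ lie in different cells with probability $\min\{1,d/c\}$. Hence $\E_s\sum_z\nu(z)=2Q_i$, which gives the bound on $\beta$.

By Markov's inequality, $\alpha(I)\leq\sum_{z\in I}4\nu(z)/\tau(z)$. Now $\nu(z)$ depends only on $s\bmod c$, and $\tau(z)$ is uniform on $\{1,\dots,m/2\}$ given $s\bmod c$. The conditional expectation of $1/\tau(z)$ is therefore $O(\log m/m)$.
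\end{proof}

We will often exchange a vertex for the pivot of its cell. Let $C$ be a cell of $I$, and let $A(z')$ be an event defined in terms of $z'$, of fixed vertices, and of the pivots in $\Pi(I)-p_C$. Since $p_C$ is uniform in $C$ and independent of these pivots,
\begin{equation}\label{eq:swap}
\sum_{z'\in C}\E\,\mu(A(z'))=c\;\E\,\mu(A(p_C)).
\end{equation}

A pair $u<v$ is \emph{split} by a block $I$ of level at least $1$ if $u$ and $v$ lie in different children of $I$. For such a pair we write
\[
\kappa:=\iota(v)-\iota(u)=\tau(u)+\tau(v)-1\geq\max\{\tau(u),\tau(v)\}.
\]
In any order, $g(u)>g(v)$ implies $v\prec u$. The next lemma says that the converse rarely fails.

\begin{lemma}\label{lem:ties}
Summing over the pairs $u<v$ split by $I$, we have
\[
\sum\E\big[q_{uv}-\mu(g(u)>g(v))\big]\leq 3\alpha(I).
\]
\end{lemma}

\begin{proof}
The pairs with $\kappa=1$ join the two middle cells of $I$. Let $C$ be the one on the right. If $u$ is inverted with $p_C$, then $u$ is active. So by~\eqref{eq:swap}, the sum of $q_{uv}$ over these pairs is at most $\alpha(I)$.

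Now suppose that $\kappa\geq 2$, $v\prec u$, and $g(u)=g(v)$. Then no pivot lies strictly between $v$ and $u$ in $\prec$. There are $\kappa-1$ cells between those of $u$ and $v$, and the pivot of each is inverted with $u$ or with $v$. Since $(\kappa-1)/2\geq\kappa/4$, we can write $\{u,v\}=\{z,z'\}$ so that $z$ is active without the cell $C$ of $z'$.

Fix $z$ and $C$. Let $A(z')$ be the event that $z$ is active without $C$ and no element of $\Pi(I)-p_C$ lies strictly between $z$ and $z'$. In any order, $A(p_C)$ holds for at most two cells $C$ not containing $z$, and for none if $z$ is not active. By~\eqref{eq:swap}, the pairs with $\kappa\geq2$ contribute at most $2\alpha(I)$.
\end{proof}

Our procedure will place $u$ and $v$ independently of each other. This makes no difference to functions of one vertex, so we subtract these from the comparison of ranks. For a split pair $u<v$, let
\begin{equation}\label{eq:f}
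f_{uv}:=\one[Y_u-Y_v>\kappa]-\one[Y_u>\kappa]-\one[-Y_v>\kappa]\in\{-1,0,1\}.
\end{equation}
The first term is $\one[g(u)>g(v)]$. The \emph{leader} of the pair is $u$ if $|Y_u|\geq|Y_v|$, and $v$ otherwise. The other vertex is the \emph{follower}. These definitions, and the next lemma, use only the separate positions of $u$ and $v$ among the pivots.

\begin{lemma}\label{lem:interact}
Suppose that $f_{uv}\neq0$, with leader $z$ and follower $z'$. Then
\begin{enumerate}[(i)]
\item $z$ is active;
\item $\iota(z')$ is within distance $|Y_{z'}|$ of $\iota(z)$ or of $g(z)$;
\item if $|Y_{z'}|\geq 4$, then $N_{z'}\geq1$ and $z$ is active without the cell of $z'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Some indicator in~\eqref{eq:f} is nonzero, so $2|Y_z|>\kappa\geq\tau(z)$. If $|Y_z|\geq2$, then $N_z\geq|Y_z|-1\geq|Y_z|/2$ by~\eqref{eq:YN}. If $|Y_z|\leq 1$, then necessarily $\kappa=1$, $Y_u=1$, and $Y_v=-1$. In this case $z=u$ and $N_u\geq1$. This proves (i). Part (iii) follows from~\eqref{eq:YN} in the same way, since $|Y_z|-2\geq|Y_z|/2$ when $|Y_z|\geq4$.

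For (ii), let $z=u$. If the third indicator is nonzero, then $\iota(v)-\iota(u)=\kappa<|Y_v|$. Otherwise the first two indicators differ, so $g(u)-\iota(v)=Y_u-\kappa$ lies between $0$ and $Y_v$. The case $z=v$ is symmetric, using $g(v)-\iota(u)=Y_v+\kappa$.
\end{proof}

\section{The Sorting Procedure}\label{sec:sort}

The procedure is given as Algorithm~\ref{alg:sort}. Lemma~\ref{lem:basic} records its basic properties. Lemmas~\ref{lem:calm} to~\ref{lem:corr} bound the error caused by placing vertices independently, and Lemma~\ref{lem:restart} bounds the error caused by starting new bands.

\begin{algorithm}[ht]\caption{\textsc{Sort}$(\mu,\sigma)$}\label{alg:sort}
\begin{algorithmic}[1]
\REQUIRE An $r$-local family $\mu$ and an order $\sigma$ of $V$
\ENSURE A random order $\pi$ of $V$
\STATE choose $s$, $a$, and the pivots as in Section~\ref{sec:pivots}
\FOR{each block $I$, parents before children}
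  \STATE $\rho_I\gets$ the empty order if $I$ is a top block, and otherwise a copy of the order of its parent
  \STATE insert the vertices of $\Pi(I)$ into $\rho_I$
  \STATE declare $I$ \emph{calm} if its proper ancestors in its band are calm, $\rho_I$ has no inverted pair, and $\sum_{z\in I}\mu[N_z\mid\rho_I]\leq c$
  \STATE declare $I$ a \emph{trigger} if its proper ancestors in its band are calm but $I$ is not
  \IF{$I$ is a trigger, or lies fewer than $3\log m$ levels below a trigger in its band}
    \STATE pick $t\in\{0,\dots,m^2-1\}$ uniformly
    \STATE insert $t$ independent uniform vertices of $I$ into $\rho_I$\label{line:probe}
  \ENDIF
  \IF{$I$ is a bottom block}
    \FOR{each $z\in I$, independently}
      \STATE insert $z$ into a private copy of $\rho_I$\label{line:place}
      \STATE from this copy, compute $g_J(z)$ for all blocks $J\supseteq I$ in the band of $I$
    \ENDFOR
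  \ENDIF
\ENDFOR
\STATE return $V$ sorted lexicographically by the keys $(I_H,g_{I_H}(z),\dots,I_0,g_{I_0}(z))$, where $I_i$ is the block of level $i$ containing $z$, and blocks are compared from left to right
\end{algorithmic}
\end{algorithm}

A block is \emph{probed} if line~\ref{line:probe} is executed for it. A chain of blocks in one band contains at most one trigger. Hence each $\rho_I$ involves at most $m^2+3m^2\log m\leq r-2$ vertices, which leaves room for two more vertices in Lemma~\ref{lem:tower}. The blocks cover at most $4mn$ vertices, so the procedure runs in polynomial time. The keys are distinct because every vertex of a block of level $0$ is one of its pivots.

From now on $\rho_I$ denotes the final order of $I$. Conditioning on $\rho_I$ inside $\Pr$ includes conditioning on the pivots and on the choices that led to $\rho_I$.

\begin{lemma}\label{lem:basic}
Fix $s$, $a$, and the pivots.
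\begin{enumerate}[(i)]
\item The ranks computed in different bands are independent.
\item Let $J\supseteq I$ be in the same band and let $u,v\in I$. If $g_J(u)>g_J(v)$, then $g_I(u)>g_I(v)$.
\item Let $u<v$ be split by $I$. Given $\rho_I$, the positions of $u$ and $v$ relative to $\rho_I$ on line~\ref{line:place} are distributed as two independent insertions into $\rho_I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is clear. The sets of pivots counted by $g_I(u)$ and $g_I(v)$ are initial segments of the same order of $\Pi(I)$, so one contains the other. Since $\Pi(J)\subseteq \Pi(I)$, this gives (ii). In (iii), each position has the right distribution by Lemma~\ref{lem:tower}. They are independent because either $I$ is a bottom block, or the two children of $I$ extend $\rho_I$ independently.
\end{proof}

For a block $I$ of level at least $1$, summing over the pairs $u<v$ that it splits, define
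\[
\corr(I):=\sum\big|\mu(g(u)>g(v)\mid\rho_I)-\Pr(g(u)>g(v)\mid\rho_I)\big|.
\]
We refer to $\mu(\,\cdot\mid\rho_I)$ as the \emph{joint} distribution of the two positions, and to the distribution in Lemma~\ref{lem:basic}(iii) as the \emph{product} distribution. They have the same marginals. Hence each term of $\corr(I)$ is the absolute difference between the two expectations of $f_{uv}$.

We break $f_{uv}$ into pieces according to how far the follower moves. Say that $z'$ has \emph{class} $1$ if $|Y_{z'}|<4$, and class $b\geq2$ if $2^b\leq|Y_{z'}|<2^{b+1}$. As $|Y_{z'}|\leq m^2$, there are at most $2\log m$ classes. For $\{z,z'\}=\{u,v\}$, let $f_{z,z',b}$ equal $f_{uv}$ if $z$ is the leader and $z'$ has class $b$, and $0$ otherwise. Let $\corr_b(I)$ be the sum, over all such $(z,z')$, of the absolute difference between the two expectations of $f_{z,z',b}$. Then $\corr(I)\leq\sum_b\corr_b(I)$.

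By Lemma~\ref{lem:interact}, $f_{z,z',b}$ vanishes unless $z$ is active and $z'$ belongs to
\[
Z_b(z):=\big\{z'\in I:\ |\iota(z')-\iota(z)|<2^{b+1}\text{ or }|\iota(z')-g(z)|<2^{b+1}\big\}.
\]
This set is determined by the position of $z$, and $|Z_b(z)|\leq2^{b+3}c$. For $b=1$ we simply bound both expectations in absolute value. Together with Lemma~\ref{lem:tower}, this gives
\begin{equation}\label{eq:classone}
\E\corr_1(I)\leq32\,\alpha(I).
\end{equation}

\begin{lemma}\label{lem:calm}
$\E\big[\one[I\text{ is calm}]\sum_{b\geq2}\corr_b(I)\big]\leq3\alpha(I)$.
\end{lemma}

\begin{proof}
Let $B(z,z')$ be the event that $N_{z'}\geq1$ and $z$ is active without the cell $C$ of $z'$. By Lemma~\ref{lem:interact}(iii), it suffices to bound the total probability of these events under each of the two distributions.

If $I$ is calm, then $\sum_{z'}\mu(N_{z'}\geq1\mid\rho_I)\leq c$. The total under the product distribution is then at most $c\sum_z\mu(z\text{ is active}\mid\rho_I)$, and this quantity has expectation $\alpha(I)$.

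For the joint distribution, recall that $\Pi(I)$ has no inverted pair when $I$ is calm. By Lemma~\ref{lem:tower}, the expected contribution of $(z,z')$ is at most $\E\,\mu(A(z'))$, where $A(z')$ is the event that $B(z,z')$ holds and $\Pi(I)-p_C$ has no inverted pair. Now $A(p_C)$ implies that $z$ is active, that $\Pi(I)$ has an inverted pair, and that every such pair contains $p_C$. In any order this holds for at most two cells $C$. By~\eqref{eq:swap}, the total is at most $2\alpha(I)$.
\end{proof}

The next lemma is the only place where line~\ref{line:probe} is used.

\begin{lemma}\label{lem:probed}
We have
\[
\E\Big[\one[I\text{ is probed}]\sum_{b\geq2}\corr_b(I)\Big]\lesssim \alpha(I)\log m+\frac{\log m}{m}\,\beta(I)+\frac{|I|^2}{m^4}\Pr(I\text{ is probed}).
\]
\end{lemma}

\begin{proof}
Condition on the run up to the moment just before $t$ is picked for $I$, and let $\rho_0$ be the current order. For $b\geq2$, let $Y^b_{z'}$ equal $Y_{z'}$ if $z'$ has class $b$, and $0$ otherwise. Then $f_{z,z',b}$ is a function of $Y^b_{z'}$ and of the position of $z$ in $\rho_I$.

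Compare the distribution of $Y^b_{z'}$ given $\rho_I$ and the position of $z$ with its distribution given $\rho_I$ alone. If their Kullback-Leibler divergence is $D$, then by Pinsker's inequality their total variation distance is at most $\sqrt D\leq2^{-b}+2^bD$. The average of $D$ over the position of $z$ is the mutual information $\mathsf I_b(z,z')$ between that position and $Y^b_{z'}$, given $\rho_I$. Since $|Z_b(z)|\leq 2^{b+3}c$, we obtain
\begin{equation}\label{eq:pinsker}
\corr_b(I)\leq16c\sum_{z\in I}\mu(z\text{ is active}\mid\rho_I)+2^{b+1}\sum_{z,z'\in I}\mathsf I_b(z,z').
\end{equation}
Summed over $b$, the first term accounts for $O(\alpha(I)\log m)$ in the statement.

Fix $z'$ and $b$. Let $h_j(z',b)$ be the expected conditional entropy of $Y^b_{z'}$ after $j$ uniform vertices of $I$ have been inserted into $\rho_0$. Given $t=j$, the expectation of $|I|^{-1}\sum_z\mathsf I_b(z,z')$ is $h_j(z',b)-h_{j+1}(z',b)$. Averaging over $t$ gives
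\[
\E\sum_{z\in I}\mathsf I_b(z,z')\leq\frac{|I|}{m^2}\,h_0(z',b).
\]
Let $p_b:=\mu(z'\text{ has class }b\mid\rho_0)$. The variable $Y^b_{z'}$ takes at most $2^{b+1}\leq2m^2$ nonzero values. Using $p\ln(1/p)\leq4p\ln m+m^{-4}$, we get
\[
h_0(z',b)\leq p_b\ln\frac{2em^2}{p_b}\lesssim p_b\log m+m^{-4}.
\]
By~\eqref{eq:YN}, $\sum_{b\geq2}2^bp_b\leq2\mu[N_{z'}\mid\rho_0]$. Also, $\sum_b2^b\leq2m^2$ and $|I|=mc$. Hence the sum over $b\geq 2$ of the second term in~\eqref{eq:pinsker} has expectation at most a constant times
\[
\frac{\log m}{m}\,c\sum_{z'\in I}\mu[N_{z'}\mid\rho_0]+\frac{|I|^2}{m^4}.
\]
We finish by averaging over $\rho_0$ with Lemma~\ref{lem:tower}.
\end{proof}

The blocks that are neither calm nor probed are so small, compared with their trigger, that we can afford to get all their pairs wrong.

\begin{lemma}\label{lem:corr}
Summing over all blocks of level at least $1$, we have
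\[
\E_{s,a}\E\sum_I\corr(I)\lesssim\frac{\log^3m}{m}\,Q.
\]
\end{lemma}

\begin{proof}
We first claim that every block $J$ satisfies
\begin{equation}\label{eq:trigger}
|J|^2\Pr(J\text{ is a trigger})\leq2m^2\beta(J).
\end{equation}
Let $c:=|J|/m$. A trigger fails one of the last two tests for being calm. By Lemma~\ref{lem:tower} and Markov's inequality, the last test fails with probability at most $\beta(J)/c^2$. Suppose instead that $\Pi(J)$ has an inverted pair. Either $J$ is a top block or its parent is calm, so this pair contains the pivot of a cell of $J$. By Lemma~\ref{lem:tower} and~\eqref{eq:swap}, the probability of this is at most $c^{-1}\sum_{z\in J}\E\,\mu(N_z\geq1)\leq\beta(J)/c^2$. This proves~\eqref{eq:trigger}.

Every block that is not calm is contained in a trigger $J$ of its band. The probed blocks $I\subseteq J$ satisfy $\sum|I|^2\leq2|J|^2$. Those that are not probed lie inside descendants of $J$ of size $|J|/m^3$. Together they split at most $|J|^2/m^3$ pairs, each contributing at most $1$. Combining this with~\eqref{eq:classone}, \eqref{eq:trigger}, and Lemmas~\ref{lem:calm} and~\ref{lem:probed}, we obtain
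\[
\E\sum_I\corr(I)\lesssim\log m\sum_I\alpha(I)+\frac{\log m}{m}\sum_I\beta(I).
\]
Now apply Lemma~\ref{lem:budget}.
\end{proof}

It remains to control the effect of one band on the bands below it. Let $u<v$ lie in a common block, and let $I$ be the smallest one. Let $A^+_{uv}$ be the event that $g_J(u)>g_J(v)$ for some bottom block $J\supseteq I$ in a higher band than that of $I$. Define $A^-_{uv}$ in the same way, with $g_J(u)<g_J(v)$.

\begin{lemma}\label{lem:restart}
$\displaystyle\E_{s,a}\sum_{u<v}\big(\Pr(A^+_{uv})+q_{uv}\Pr(A^-_{uv})\big)\lesssim\frac{\log m}{m}\,Q.$
\end{lemma}

\begin{proof}
Fix a bottom block $J$ of level $i\geq1$, and use the notation of Section~\ref{sec:pivots} for $J$. By Lemma~\ref{lem:tower}, the order of $\Pi(J)\cup\{z\}$ drawn on line~\ref{line:place} is distributed according to $\mu$. Let $\gamma(J)$ be the sum of $q_{uv}(v-u)/c$ over all pairs $u<v$ that share a cell of $J$. We claim that
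\begin{equation}\label{eq:restart}
\sum_{u<v\text{ in }J}\big(\Pr(g(u)>g(v))+q_{uv}\Pr(g(u)<g(v))\big)\lesssim\beta(J)+\gamma(J).
\end{equation}
We distinguish four kinds of contributions.\medskip

\noindent\emph{Case 1: $g(u)>g(v)$ and $N_u+N_v\geq1$.} By~\eqref{eq:YN}, $\iota(v)-\iota(u)\leq N_u+N_v$. Charge the pair to an end $z$ with the larger value of $N_z$. Then $z$ is charged at most $5cN_z$ times, for an expected total of at most $5\beta(J)$.\medskip

\noindent\emph{Case 2: $g(u)>g(v)$ and $N_u=N_v=0$.} Then $u$ and $v$ share a cell, whose pivot $p$ satisfies $p\preceq u$ and $v\prec p$. Let $z\in\{u,v\}$ maximize $|z-p|$. Whether $p\leq u$, $u<p<v$, or $v<p$, the vertex $z$ is inverted with $p$. Given $z$ and $p$, there are at most $2|z-p|$ choices for the other end. As each vertex of the cell is its pivot with probability $1/c$, the total is $O(\gamma(J))$.\medskip

\noindent\emph{Case 3: $g(u)<g(v)$, and either $u,v$ lie in different cells or $N_u+N_v\geq1$.} By~\eqref{eq:swap}, the sum of $q_{uv}$ over the pairs in different cells is at most $\beta(J)$. The expected number of pairs in a common cell with $N_u+N_v\geq1$ is also at most $\beta(J)$.\medskip

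\noindent\emph{Case 4: $g(u)<g(v)$, the vertices $u,v$ share a cell, and $N_u=N_v=0$.} The pivot $p$ of the cell satisfies $u\prec p$ and $p\preceq v$. Let $d:=v-u$. With probability at most $4d/c$ we have $p\in[u-d,v+d]$. Because of the factor $q_{uv}$, this contributes at most $4\gamma(J)$. Otherwise, the end $z$ that is nearer to $p$ is inverted with $p$, and $d<|z-p|$. We bound $q_{uv}$ by $1$ and count as in Case~2.\medskip

This proves~\eqref{eq:restart}. By Lemma~\ref{lem:budget} and the definition of $Q_i$, the sum of its right-hand side over the blocks of level $i$ has expectation $O(Q_i)$ over $s$. A given level $i\geq1$ is the lowest level of its band with probability $1/m$ over $a$. So a union bound over the bands gives a total of $O(\sum_iQ_i/m)$, as required.
\end{proof}

\section{The Algorithm}\label{sec:algorithm}

We now add up the errors, first for \textsc{Sort} and then for Algorithm~\ref{alg:main}.

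\begin{repround}
Let $r\geq 20$, let $x\in\SA_r(V)$, and let $\sigma$ be any order of $V$. Then the output $\pi$ of Algorithm~\ref{alg:sort} satisfies $\dist(x,\E\chi^\pi)\leq\delta_r\dist(x,\chi^\sigma)$, where $\delta_r=O(\log^4r/\sqrt r)$.
\end{repround}

\begin{proof}
Fix $s$, $a$, and the pivots. For $u<v$ in $V$, let $\hat q_{uv}$ be the probability that $v$ precedes $u$ in $\pi$. By convexity, it suffices to bound the expectation of $\sum|q_{uv}-\hat q_{uv}|$ over these choices.

If $u$ and $v$ lie in different blocks of level $H$, then $\hat q_{uv}=0$. This has probability at most $n/(m2^H)\leq1/m$, so these pairs contribute at most $Q/m$.

Otherwise, let $I$ be the smallest block containing $u$ and $v$, and let
\[
q'_{uv}:=\mu(g_I(u)>g_I(v))\leq q_{uv},\qquad q''_{uv}:=\Pr(g_I(u)>g_I(v)).
\]
By Lemma~\ref{lem:basic}(ii), if $v$ precedes $u$ in $\pi$, then $g_I(u)>g_I(v)$ or $A^+_{uv}$ holds. Conversely, if $g_I(u)>g_I(v)$ and $A^-_{uv}$ fails, then $v$ precedes $u$ in $\pi$. By Lemma~\ref{lem:basic}(i), it follows that $|\hat q_{uv}-q''_{uv}|\leq\Pr(A^+_{uv})+q''_{uv}\Pr(A^-_{uv})$. Since $q''_{uv}\leq q_{uv}+|q'_{uv}-q''_{uv}|$, we get
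\[
|q_{uv}-\hat q_{uv}|\leq(q_{uv}-q'_{uv})+2|q'_{uv}-q''_{uv}|+\Pr(A^+_{uv})+q_{uv}\Pr(A^-_{uv}).
\]

If $I$ has level $0$, then $u,v\in \Pi(I)$ and the first two terms vanish. Otherwise $I$ splits the pair. The first terms are then bounded by Lemmas~\ref{lem:ties} and~\ref{lem:budget}. By Lemma~\ref{lem:tower}, the second terms for the pairs split by $I$ add up to at most $2\,\E\corr(I)$, so Lemma~\ref{lem:corr} applies to them. The last two terms are bounded by Lemma~\ref{lem:restart}. The expected total is $O(Q\log^3m/m)$, and $m=\Theta(\sqrt{r/\log r})$.
\end{proof}

\begin{repmain}
For every sufficiently large fixed $r$, Algorithm~\ref{alg:main} runs in polynomial time and outputs a random order $\pi$ such that $\E\cost(\chi^\pi)\leq(1+O(\log^4r/\sqrt r))\SA_r(w)$.
\end{repmain}

\begin{proof}
The linear program has size $n^{O(r)}$, and we have seen that \textsc{Sort} runs in polynomial time. Suppose that $u$ precedes $v$ in $\sigma$. This pair contributes $x_{vu}$ to $\dist(x,\chi^\sigma)$, and $x_{vu}+2w_{vu}x_{uv}$ to $\cost(x)+\cost(\chi^\sigma)$. Since $\cost(\chi^\sigma)\leq5\OPT(w)$ by~\cite{CFR10}, we have $\dist(x,\chi^\sigma)\leq6\OPT(w)$. The function $\cost$ is $1$-Lipschitz with respect to $\dist$, so Theorem~\ref{thm:round} gives
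\[
\OPT(w)\leq\E\cost(\chi^\pi)\leq\SA_r(w)+6\delta_r\OPT(w).
\]
Once $\delta_r\leq1/12$, this implies $\OPT(w)\leq2\SA_r(w)$, and hence $\E\cost(\chi^\pi)\leq(1+12\delta_r)\SA_r(w)$.
\end{proof}

Theorem~\ref{thm:round} also says something about objectives that do not come from tournaments. Below, a linear objective has one coefficient for each unordered pair.

\begin{corollary}\label{cor:exact}
Let $\ell$ be a linear objective with coefficients in $[-1,1]$, and let $\chi^\sigma$ minimize $\ell$ over the linear ordering polytope. Then each coefficient can be changed by at most $\delta_r$ so that $\chi^\sigma$ is optimal over $\SA_r(V)$.
\end{corollary}

\begin{proof}
On the unit cube, $\dist(x,\chi^\sigma)$ is an affine function of $x$ with coefficients $\pm1$. For every $x\in\SA_r(V)$, Theorem~\ref{thm:round} gives $\ell(x)+\delta_r\dist(x,\chi^\sigma)\geq\ell(\E\chi^\pi)\geq\ell(\chi^\sigma)$.
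\end{proof}

We end with the lower bound. The \emph{integrality gap} of $\SA_r$ for \fast{} is the least $\lambda$ such that $\OPT(w)\leq\lambda\SA_r(w)$ for all weighted tournaments. As in~\cite{CMM09}, we obtain local distributions from a matrix that is only locally positive semidefinite. A related barrier for correlation rounding appears in~\cite{JKR19}.

\begin{corollary}\label{cor:gap}
As $r\to\infty$, the integrality gap of $\SA_r$ for \fast{} is at most $1+O(\log^4r/\sqrt r)$ and at least $1+\Omega(1/\sqrt r)$. The lower bound holds for unweighted tournaments.
\end{corollary}

\begin{proof}
The upper bound is given by Theorem~\ref{thm:main}. For the lower bound, let $k:=2r+3$ and $n:=Kk$, where the integer $K$ is a large absolute constant. Take a uniformly random tournament on $n$ vertices. Let $A$ be the skew-symmetric matrix with $A_{uv}=1$ for every arc $(u,v)$. Fernandez de la Vega~\cite{Vega83} proved that, for an absolute constant $C$, with probability tending to $1$ as $n\to\infty$,
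\begin{equation}\label{eq:vega}
\OPT(w)\geq\Big(\frac12-\frac{C}{\sqrt n}\Big)\binom n2.
\end{equation}

Let $\theta:=\sqrt{8k\ln(500K)}$. We claim that, with probability at least $1/2$, every $k\times k$ principal submatrix $A_S$ has operator norm at most $\theta$. For unit vectors $\xi,\zeta\in\R^S$, the number $\xi^\intercal A_S\zeta$ is a sum of independent signs with coefficients $\xi_u\zeta_v-\xi_v\zeta_u$, whose squares add up to at most $1$. By Hoeffding's inequality, it exceeds $\theta/2$ with probability at most $(500K)^{-k}$. The unit sphere has a $1/4$-net of size at most $9^k$, and $\|A_S\|$ is at most twice the maximum of $\xi^\intercal A_S\zeta$ over the net. There are at most $(eK)^k$ sets $S$, and $81e/500<1/2$. This proves the claim. Fix a tournament that has this property and satisfies~\eqref{eq:vega}.

For $|S|\leq k$, let $(G,G')\in\R^S\times\R^S$ be a centered Gaussian vector with covariance matrix
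\[
\begin{pmatrix}\mathrm{Id}&A_S/\theta\\ A_S^\intercal/\theta&\mathrm{Id}\end{pmatrix}.
\]
This matrix is positive semidefinite since $\|A_S\|\leq\theta$. Number the quadrants of the plane $1,2,3,4$ counterclockwise. Order the vertices $v\in S$ by the quadrant of $(G_v,G'_v)$, breaking ties uniformly at random. This defines a $k$-local family, and so a point $x\in\SA_r(V)$ by Lemma~\ref{lem:local}.

Let $(u,v)$ be an arc. The pairs $(G_u,G'_v)$ and $(G_v,G'_u)$ are independent, with correlations $1/\theta$ and $-1/\theta$. Let $\eta:=\frac2\pi\arcsin(1/\theta)$. Then $(G_u,G'_u,G_v,G'_v)$ has the signs $(e_u,e'_u,e_v,e'_v)$ with probability
\[
\tfrac1{16}(1+\eta e_ue'_v)(1-\eta e_ve'_u).
\]
For quadrants $i<j$, consider the probability that $(u,v)$ lands in $(i,j)$, minus the probability that it lands in $(j,i)$. This difference is $\eta/4$ if $j=i+1$, it is $0$ if $j=i+2$, and it is $-\eta/4$ if $j=i+3$. Hence $x_{uv}-x_{vu}=\eta/2$, and
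\[
\SA_r(w)\leq\Big(\frac12-\frac\eta4\Big)\binom n2.
\]
Since $\eta\geq2/(\pi\theta)$, we have $C/\sqrt n\leq\eta/8$ if $K$ is large enough. By~\eqref{eq:vega}, the gap is then at least $1+\eta/4=1+\Omega(1/\sqrt r)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have determined, up to a polylogarithmic factor, how fast the Sherali-Adams hierarchy converges on \fast{}. We expect that the logarithms in Corollary~\ref{cor:gap} can be removed. Our constants are large, so the analysis says nothing about the first few rounds. It would be interesting to find the exact gap after one round, as was done for feedback vertex sets in~\cite{ADFH20}.

Our lower bound uses arbitrary tournaments. The instances arising in rank aggregation also satisfy the triangle inequality, and fewer rounds may suffice for them. The lower bound is also specific to the hierarchy. We do not know whether \fast{} has relaxations with gap $1+\epsilon$ and size $f(\epsilon)\,n^{O(1)}$.

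\end{document}
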